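\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\newcommand{\rpv}{$\mathrm{\not\!R_p}$}
\newcommand{\lp}{\lambda'}
\newcommand{\cht}{\tilde{\chi}^0_1}
\newcommand{\elt}{\tilde{\ell}_L}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\tev}{\,\mathrm{TeV}}
\newcommand{\fb}{\,\mathrm{fb}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Resonant Slepton Production at Masses of 3 and 4 TeV}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We study a resonantly produced slepton which decays to a lepton and a light
neutralino, followed by the \rpv\ decay of the neutralino to a lepton and two
jets. We prove that, at leading order, any selection which ignores lepton
charges and accepts a right-handed W boson with efficiency $\epsilon_W$ accepts
a slepton of the same mass with efficiency at least $\frac59\epsilon_W^2$,
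whatever the cuts and the detector. We combine this with an analytic calculation
of the acceptance of an ATLAS heavy neutrino search. For a bino with one tenth of
the smuon mass, and a uniform efficiency inside the cuts, we find
$\lp_{211}<0.040$ at $3\tev$ and $\lp_{211}<0.18$ at $4\tev$. If the efficiency
varies arbitrarily by a factor of two these become $0.048$ and $0.31$. The limits
at $3\tev$ are stronger than that of the dedicated CMS search, which does not
extend to higher masses. With no assumption on how the efficiency varies we
obtain $\lp_{111}<0.15$ for a $3\tev$ selectron.
\end{abstract}

\section{Introduction}

If R-parity is violated (\rpv), a slepton can be formed singly in
quark--antiquark annihilation, and colliders become sensitive to masses far
above those accessible in pair production \cite{Barbier}. The relevant part of
the superpotential is
\begin{equation}
 W=\lp_{ijk}\,\varepsilon^{ab}L^i_aQ^j_b\overline{D}^k ,
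\end{equation}
where $i,j,k$ label the generations and $a,b$ are $SU(2)_L$ indices. We take
either $\lp_{211}$ or $\lp_{111}$ to be non-zero, and study the chain
\begin{equation}
 \mathrm{u\bar d}\to\elt^+\to\ell^+\cht,\qquad
 \cht\to\ell^+\mathrm{\bar u d}\ \ \mbox{or}\ \ \ell^-\mathrm{u\bar d},
 \label{eq:chain}
\end{equation}
together with its charge conjugate.

Resonant production at hadron colliders was discussed in
\cite{Dimopoulos,DreinerRoss}. Dreiner, Richardson and Seymour \cite{DRS}
simulated the like-sign dimuon signal and its backgrounds. For $\lp_{211}=0.05$
and $100\fb^{-1}$ they found an LHC reach of $950\gev$ over the Standard Model
background. QCD corrections were calculated in \cite{NLO}, and limits were
obtained at the Tevatron \cite{D0} and from early LHC data \cite{Stefaniak}.
The strongest direct limits known to us are those of CMS \cite{CMS}, who used
like-sign dimuons in $35.9\fb^{-1}$ of data at $13\tev$. Their scan ends at a
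slepton mass of $3\tev$, and their cross section limits lie between $0.24$ and
$730\fb$. The recent survey \cite{ABC} covers the pair production signatures of
these couplings.

The same final state arises in the Keung--Senjanovi\'c process \cite{KS},
\begin{equation}
 \mathrm{u\bar d}\to\mathrm{W}_R^+\to\ell^+N,\qquad N\to\ell^\pm\mathrm{q\bar q'},
 \label{eq:KS}
\end{equation}
where $N$ is a heavy Majorana neutrino. The searches for this process use more
data and include selections for a boosted $N$ \cite{ATLAS,Run2}. The similarity
of the two signals is well known. It was used for scalar resonances in
\cite{Helo,Allanach14}, and like-sign dilepton searches were recast by simulation
for a scalar doublet and a Majorana fermion in \cite{Graesser}. ATLAS remark in
\cite{ATLAS} that their search applies to resonant selectrons. To turn this
remark into a limit one needs the slepton efficiency, which depends on spins and
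couplings that differ between the two processes.

Here we bound this efficiency analytically. The argument is that of the
Neyman--Pearson lemma \cite{NP}, applied to the ratio of the two matrix elements.
Such ratios have been used to bound the significance of a signal from above
\cite{Cranmer} and to reweight simulated events \cite{Gainer}. We use them to
find the worst possible detector, and are not aware of an earlier bound of this
kind. No simulation is used in this paper.

Section~\ref{sec:signal} gives the rates and distributions for the two
processes. In Section~\ref{sec:eff} we derive the bound on the efficiency, first
for an arbitrary selection and then for the cuts of \cite{ATLAS}. The limits on
the couplings and the future discovery potential are given in
Section~\ref{sec:results}.

\section{Signal}
\label{sec:signal}

We compare Eqns.\,\ref{eq:chain} and \ref{eq:KS} for the same resonance mass $M$
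and the same neutral fermion mass $m$. We use tree-level matrix elements and the
narrow width approximation, and neglect quark and lepton masses. In the
distributions we also neglect terms of order $r=m^2/M^2$, which is $0.01$ in our
applications. The squarks are taken to be at least as heavy as the slepton.

\subsection{Rates}

The partonic cross sections are \cite{Dimopoulos,Mitra}
\begin{equation}
 \hat\sigma_S=\frac{\pi\lambda'^2}{12}\,\delta(\hat s-M^2),\qquad
 \hat\sigma_W=\frac{\pi g^2}{12}\,\delta(\hat s-M^2),
\end{equation}
where $S$ denotes the slepton, $W$ denotes the $\mathrm{W}_R$, and $g^2=0.425$.
At these masses both are dominated by first generation partons. The two
resonances therefore have the same distribution in charge and rapidity, and
\begin{equation}
 \sigma_S=\frac{\lambda'^2}{g^2}\,\sigma_W .
 \label{eq:sigma}
\end{equation}
We use the $\mathrm{W}_R$ K-factor for both.

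A search constrains the combination
\begin{equation}
 X=\lambda'^2\;\mathrm{BR}(\elt\to\ell\cht)\;\mathrm{BR}(\cht\to\ell^\pm\mathrm{jj}).
\end{equation}
To convert this into a coupling we take a bino as the only gaugino below the
slepton, with degenerate $SU(2)_L$ partners, so that half of the neutralinos
decay to a charged lepton. The slepton has partial widths $g'^2M(1-r)^2/32\pi$ to
$\ell\cht$ and $3\lambda'^2M/16\pi$ to quarks. Hence
\begin{equation}
 \lambda'^2=\frac{2X}{1-X/X_{\max}},\qquad
 X_{\max}=\frac{g'^2(1-r)^2}{12}=0.01086,
 \label{eq:convert}
\end{equation}
for $g'^2=0.133$ at the slepton mass. A limit on $X$ which is above $X_{\max}$
gives no limit on the coupling.

With heavy squarks the neutralino width is $g'^2\lambda'^2m^5/(1024\pi^3M^4)$.
This gives $c\tau\lesssim1\,\mu$m at all the couplings we quote, so the decay is
prompt.

\subsection{Distributions}

We consider selections with two properties:
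\begin{enumerate}
\item They do not depend on the charge of the second lepton.
\item They do not distinguish between light quark flavours, or between quarks and
antiquarks.
\end{enumerate}
We may then add the two charge conjugate decays, and symmetrize in the quark
momenta.

The sum over charges removes the spin correlations. In two-component notation
\cite{DHM} the amplitude for one decay is a spinor $\Psi$, built from the final
state momenta, contracted with the wave function of the decaying fermion. The
other decay involves the complex conjugate of $\Psi$, as the off-shell
propagators are real. For a fermion with momentum $p$ and spin vector $n$ the
two squared amplitudes are proportional to $\langle\Psi|p\mp mn|\Psi]$. Their sum
is independent of $n$. Both the $\cht$ and the $N$ therefore decay as if
unpolarized.

Label the decay products $\ell,u,d$ and define
\begin{equation}
 t_\ell=m^2_{ud}/m^2,\qquad t_u=m^2_{d\ell}/m^2,\qquad t_d=m^2_{\ell u}/m^2,
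 \qquad t_\ell+t_u+t_d=1 .
\end{equation}
Phase space is flat on this triangle, and the mean of $t_it_j$ is $1/12$ for
$i\ne j$. We will need the two densities
\begin{equation}
 f_1=6\,t_\ell(t_u+t_d),\qquad f_2=12\,t_ut_d ,
\end{equation}
each of which has unit mean.

The neutralino decay matrix element is standard \cite{DHM}. The three sfermion
exchanges give
\begin{equation}
 |\Psi\rangle=C_\ell|\ell\rangle\av{ud}+C_u|u\rangle\av{d\ell}+C_d|d\rangle\av{\ell u},
\end{equation}
where the complex constants $C_i$ contain the couplings and sfermion masses.
As $p$ is the sum of the three final momenta,
$\langle\Psi|p|\Psi]=\sum_i|\av{i\Psi}|^2$. Using
$\av{\ell\Psi}=(C_u-C_d)\av{\ell u}\av{d\ell}$ and its cyclic permutations, this
is proportional to
\begin{equation}
 |C_u-C_d|^2t_ut_d+|C_d-C_\ell|^2t_dt_\ell+|C_\ell-C_u|^2t_\ell t_u .
\end{equation}
After symmetrizing in $u$ and $d$ the normalized density is
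\begin{equation}
 f_S=\alpha f_1+(1-\alpha)f_2,\qquad
 1-\alpha=\frac{|C_u-C_d|^2}{|C_u-C_d|^2+|C_d-C_\ell|^2+|C_\ell-C_u|^2}.
 \label{eq:fS}
\end{equation}
Since $|C_u-C_d|^2\le2|C_d-C_\ell|^2+2|C_\ell-C_u|^2$, we have
$\frac13\le\alpha\le1$ for any spectrum and neutralino mixing. Heavy squarks give
$\alpha=1$.

The $N$ decays through a $V+A$ interaction, with a squared amplitude proportional
to $t_j(1-t_j)$, where $j$ is one of the quarks. Symmetrizing gives
$t_\ell(t_u+t_d)+2t_ut_d$, so that
\begin{equation}
 f_W=\tfrac12(f_1+f_2).
\end{equation}

Finally, let $c=\cos\theta$ be the cosine of the production angle in the rest
frame of the resonance. The slepton distribution is flat in $c$. The
$\mathrm{W}_R$ gives $\frac34(1\pm c)^2$, with a sign set by the direction of the
incoming quark \cite{Han}. At a given charge and rapidity $y$ its density is
therefore
\begin{equation}
 a=\tfrac34(1+c^2)+\tfrac32Dc,\qquad |D|\le1,
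\end{equation}
where $D$ depends on the parton distributions. Averaging over $c$,
\begin{equation}
 \av{a}=1,\qquad \av{a^2}=\tfrac{21}{20}+\tfrac34D^2\le\tfrac95 .
 \label{eq:a2}
\end{equation}

\section{Efficiencies}
\label{sec:eff}

\subsection{Arbitrary Selections}

The two processes have the same incoming partons, outgoing particles and colour
flow. In a leading-order calculation with parton showers, everything that follows
the hard process therefore acts on them in the same way. Showering,
hadronization, the detector and the cuts are all contained in one function $h$ of
the hard momenta. This is the probability that the event is selected, so
$0\le h\le1$. The efficiencies are
\begin{equation}
 \epsilon_S=\av{hf_S},\qquad \epsilon_W=\av{h\,af_W}.
\end{equation}
The average is over the common charge and rapidity distribution and over flat
phase space. We will show that for every such $h$
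\begin{equation}
 \boxed{\ \epsilon_S\ \ge\ \tfrac59\,\epsilon_W^2\ }
 \label{eq:main}
\end{equation}

We write $(F)_+=\max(F,0)$. The main step is the inequality
\begin{equation}
 \av{(\beta f_W-f_S)_+}\le\beta^2/4\qquad\mbox{for all }\beta\ge0,
 \label{eq:step}
\end{equation}
where the average is over the Dalitz triangle. The left-hand side is convex in
$\alpha$, so it is enough to treat $\alpha=\frac13$ and $\alpha=1$.

\begin{itemize}
\item \underline{$\alpha=\frac13$.} Here
$\beta f_W-f_S=(\frac\beta2-\frac13)f_1+(\frac\beta2-\frac23)f_2$. The left-hand
side of Eqn.\,\ref{eq:step} is at most
$(\frac\beta2-\frac13)_++(\frac\beta2-\frac23)_+$. This equals $0$,
$\frac\beta2-\frac13$ or $\beta-1$, none of which can exceed $\beta^2/4$.

\item \underline{$\alpha=1$.} For $\beta\ge2$ the function $\beta f_W-f_1$ is
non-negative and has mean $\beta-1\le\beta^2/4$. For $\beta<2$ we use
\begin{equation}
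 \av{(\beta f_W-f_1)_+}=\beta-1+\av{(f_1-\beta f_W)_+}.
 \label{eq:split}
\end{equation}
Put $x=1-t_\ell$ and $\zeta=|t_u-t_d|/x$. The measure is $2x\,dx\,d\zeta$ on the
unit square, with $f_1=6x(1-x)$ and $f_2=3x^2(1-\zeta^2)$. Define
\begin{equation}
 b=4-2\beta,\qquad \nu=\beta/b,\qquad H=1+\nu(1-\zeta^2).
\end{equation}
Then $f_1-\beta f_W=\frac32bx(1-Hx)$, and
\begin{equation}
 \av{(f_1-\beta f_W)_+}=\int_0^1\!d\zeta\int_0^{1/H}\!\!dx\;3bx^2(1-Hx)
 =\frac b4\int_0^1\frac{d\zeta}{H^3}.
 \label{eq:exact}
\end{equation}
The derivative of $\zeta/H^2$ is $(1+\nu+3\nu\zeta^2)/H^3$, so
\begin{equation}
 1=\int_0^1\frac{1+\nu+3\nu\zeta^2}{H^3}\,d\zeta\ \ge\ (1+2\nu)\int_0^1\frac{d\zeta}{H^3}.
\end{equation}
The last step is Chebyshev's integral inequality, which applies because the
numerator and $H^{-3}$ both increase with $\zeta$. As $1+2\nu=4/b$,
Eqn.\,\ref{eq:exact} is at most $b^2/16=(2-\beta)^2/4$. Substituting in
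Eqn.\,\ref{eq:split} gives $\beta^2/4$.
\end{itemize}

Now take any $\rho\ge0$ and apply Eqn.\,\ref{eq:step} with $\beta=\rho a$ at each
charge, rapidity and angle. With Eqn.\,\ref{eq:a2} this gives
\begin{equation}
 \rho\av{h\,af_W}-\av{hf_S}\le\av{(\rho af_W-f_S)_+}
 \le\tfrac14\rho^2\av{a^2}\le\tfrac9{20}\rho^2 .
 \label{eq:linear}
\end{equation}
The choice $\rho=10\epsilon_W/9$ proves Eqn.\,\ref{eq:main}.

The bound is close to the best possible. For $\alpha=1$ and small $\beta$,
Eqns.\,\ref{eq:split} and \ref{eq:exact} give $\beta^2/5$. If $|D|=1$, the
selection which keeps just the events with $\rho af_W>f_S$ then has
$\epsilon_S/\epsilon_W^2\to25/36$ as $\rho\to0$. The power of $\epsilon_W$ in
Eqn.\,\ref{eq:main} therefore cannot be lowered, and the constant cannot be
raised by more than $25\%$.

This worst case requires a detector which rejects slepton-like events completely.
A much stronger bound holds if the selection probability is zero outside a
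fiducial region $F$, and lies between $h_0$ and $\kappa h_0$ inside it. Its
variation within that range can be arbitrary. Let $A_S$ and $A_W$ be the
fractions of events in $F$. We can write
$h=h_0[\mathbf{1}_F+(\kappa-1)\tilde h]$ with $0\le\tilde h\le1$, and applying
Eqn.\,\ref{eq:linear} to $\tilde h$ gives
\begin{equation}
 \epsilon_S-\rho\,\epsilon_W\ge h_0\left[A_S-\rho A_W-\tfrac9{20}(\kappa-1)\rho^2\right].
\end{equation}
Choosing $\rho$ so that the bracket vanishes, we obtain
\begin{equation}
 \epsilon_S\ge\rho\,\epsilon_W,\qquad
 \rho=\frac{2A_S}{A_W+\sqrt{A_W^2+\frac95(\kappa-1)A_S}} .
 \label{eq:kappa}
\end{equation}
For $\kappa=1$ this is the usual rescaling by the ratio of acceptances.

\subsection{The ATLAS Selection}
\label{sub:acc}

The search \cite{ATLAS} selects two leptons of the same flavour and a
large-radius jet, with no requirement on the charges. We calculate its acceptance
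in the muon channel for $m=M/10$ and heavy squarks. Unlike the inequalities
above, this calculation is approximate. We work at parton level in the collinear
limit, identify the jet with the quark pair, and keep the leading term in the
fraction of events removed by each cut.

The relevant cuts are:
\begin{enumerate}
\item $|\eta|<2$ for the jet and $|\eta|<2.5$ for the muons.
\item $p_T>28\gev$ for the muons.
\item $p_T>200\gev$ for the jet.
\item $\Delta R<1$ between the second muon and the jet.
\item $\Delta R>0.04+10\gev/p_T^\mu$ between a muon and a jet.\footnote{ATLAS cap
this separation at $0.4$. Ignoring the cap overestimates the slepton loss.}
\end{enumerate}
The azimuthal cuts, the cut $m_{\mu\mu}>200\gev$ and the requirement of a
reconstructed mass above $2\tev$ are then satisfied automatically. Losses due to
resolution are part of the variation described by $\kappa$.

Cut~1 removes fractions
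\begin{equation}
 L_1=\tfrac12\left[1-\tanh(2-|y|)\right],\qquad
 L_2=\tfrac12\left[1-\tanh\min(2+|y|,\,2.5-|y|)\right]
\end{equation}
of the slepton events, at the two ends of the range of $c$. Their sum increases
with $|y|$. We assume that the rapidity distribution does not rise away from
$y=0$. The loss is then at most the flat average over $|y|<\ln(13\tev/M)$, which
is $0.134$ for $M=3\tev$ and $0.096$ for $M=4\tev$. For the $\mathrm{W}_R$ we have
$a(1)+a(-1)=3$, so the leading loss is at least $3L_2$ for any $D$. As
$L_1\le eL_2$, this is at least $0.8$ times the slepton loss.

For the other cuts let $P=p\sin\theta$, with $p=M(1-r)/2$, be the transverse
momentum of the neutral fermion. Let the second muon carry a fraction $z$ of it,
and write $t=t_\ell$ and $\delta=m^2/P^2$. As the decay is isotropic, $z$ is
uniform between $0$ and $1-t$. The densities in $(z,t)$ are therefore
\begin{equation}
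 12\,t(1-t)\ \ \mbox{for the slepton},\qquad
 6\,t(1-t)+2(1-t)^2\ \ \mbox{for the }\mathrm{W}_R .
 \label{eq:zt}
\end{equation}
The muon has $k_T^2=m^2z(1-z-t)$ relative to its parent, so its distance from the
jet is given by
\begin{equation}
 \Delta R^2=\delta\,\frac{1-z-t}{z(1-z)^2}.
\end{equation}
Integrating Eqn.\,\ref{eq:zt} over the rejected regions gives the following
losses:
\begin{itemize}
\item Cut~2 removes $z<z_0=28\gev/P$. The slepton loss is $2z_0$.
\item Cut~3 removes $1-z<x_0=200\gev/P$. The losses are $2x_0^3$ for the slepton
and $x_0^2$ for the $\mathrm{W}_R$.
\item Cut~4 removes $z<\delta(1-t)$. The loss is $\delta$ in both cases.
\item Cut~5 removes a strip along $t=1-z$. With $k=10\gev/P$, the slepton loss is
\begin{equation}
 \frac{12}{\delta}\int_0^1\!dz\,z^2(1-z)^3\left(0.04+\frac kz\right)^2
 =\frac{3.2\times10^{-4}+0.048k+3k^2}{\delta}.
\end{equation}
\end{itemize}
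We count every loss in full for the slepton. For the $\mathrm{W}_R$ we omit
cut~2, which overlaps with cut~4, and also cut~5. These choices lower $A_S/A_W$.

We average over $|c|<\tanh2$. For the slepton this requires the integrals
$I_n=\int_0^{\tanh2}dc\,\sin^{-n}\theta$, which are $0.665$, $0.779$, $0.964$,
$1.302$, $2$ and $3.627$ for $n=-2,\ldots,3$. For the $\mathrm{W}_R$ the term odd
in $c$ drops out, and $I_2$ is replaced by $\frac34(2I_2-I_0)=2.277$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$M=3\tev$} & \multicolumn{2}{c|}{$M=4\tev$}\\
\cline{2-5}
 & Slepton & $\mathrm{W}_R$ & Slepton & $\mathrm{W}_R$\\
\hline
Loss from cut 1 & 0.134 & 0.107 & 0.096 & 0.077\\
Loss from cut 2 & 0.049 & omitted & 0.037 & omitted\\
Loss from cut 3 & 0.018 & 0.041 & 0.007 & 0.023\\
Loss from cut 4 & 0.082 & 0.093 & 0.082 & 0.093\\
Loss from cut 5 & 0.015 & omitted & 0.012 & omitted\\
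\hline
Acceptance & 0.70 & 0.76 & 0.76 & 0.81\\
\hline
$\rho$ for $\kappa=1$ & \multicolumn{2}{c|}{0.92} & \multicolumn{2}{c|}{0.94}\\
$\rho$ for $\kappa=2$ & \multicolumn{2}{c|}{0.66} & \multicolumn{2}{c|}{0.68}\\
\hline
\end{tabular}
\caption{Parton-level acceptances in the muon channel for $m=M/10$, and the
resulting values of $\rho$ from Eqn.\,\ref{eq:kappa}.}
\label{tab:acc}
\end{table}

The results are collected in Table~\ref{tab:acc}. We have not bounded the higher
order terms. However, even if the $\mathrm{W}_R$ lost no events at all, $\kappa=1$
would give $\rho=0.70$ and $0.76$, which are above the values we use for
$\kappa=2$. The efficiency for electrons depends strongly on nearby hadronic
activity \cite{ATLAS}, so in that channel we use only Eqn.\,\ref{eq:main}.

\section{Results}
\label{sec:results}

\subsection{Data and Backgrounds}

ATLAS count the events in a single bin, using $\mathcal{L}=80\fb^{-1}$ at
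$13\tev$. They observe 4 muon events with a background of $1.9^{+0.5}_{-0.7}$,
and 8 electron events with a background of $2.8^{+0.5}_{-0.7}$. Their 95\%
confidence limits on the number of signal events are $N_{95}=8.1$ and $13.3$,
respectively. Sparticle pair production and resonant sneutrinos can only add to
the signal, so we neglect them.

The predicted $\mathrm{W}_R$ yields $N_W$ are 429 muon and 471 electron events for
$(M,m)=(3,0.3)\tev$, and 57 muon events for $(4,0.4)\tev$.\footnote{These three
yields are quoted from memory of Table~5 of \cite{ATLAS}, and should be checked
against it before the limits are used. The limits on $X$ scale as $1/N_W$ for
fixed $\rho$.} The model has three degenerate heavy neutrinos, so the branching
ratio to each flavour is $B_W=1/12$. We take the small fraction of decays
$N\to\ell\mathrm{tb}$ to have the same efficiency as those to light quarks.

The yields include $\mathrm{W}_R$ bosons produced below the peak, since the width
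is $\gamma M$ with $\gamma=1/30$. We correct for this by writing
\begin{equation}
 N_W=\mathcal{L}\,\sigma_WB_W\,\omega\,\epsilon_W,\qquad
 \omega=\int d\xi\,\frac{\gamma}{\pi}\,\frac{G(\xi)}{(\xi-1)^2+\gamma^2},
 \label{eq:NW}
\end{equation}
where $G(\xi)=\xi\,\sigma_W(M\sqrt\xi)/\sigma_W(M)$ for $M\sqrt\xi>2\tev$ and is
zero otherwise. This is conservative provided that events below the peak are
selected no more often than those on it. To first order in $\gamma$,
\begin{equation}
 \omega=1+\frac\gamma\pi\int_0^\infty\frac{du}{u^2}\left[G(1+u)+G(1-u)-2\right].
\end{equation}
The next-to-leading-order cross sections are $151\pm6\pm13\fb$ at $3\tev$ and
$1.08\fb$ at $5\tev$ \cite{Mitra}, so we use $\sigma_W\propto\exp(-2.5M/\mathrm{TeV})$.
For $M=4\tev$ the integrand is $17.5$, $18.8$, $23.6$, $34.9$ and $62.5$ at five
equally spaced points from $u=0$ to $3/4$. Simpson's rule gives $21.4$, the region
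$u>3/4$ adds $-2.6$, and so $\omega=1.20$. For $M=3\tev$ the two parts are $5.3$
and $-3.4$, and $\omega=1.02$.

\subsection{Limits}

By Eqn.\,\ref{eq:sigma} the slepton yield is
$\mathcal{L}\sigma_WX\epsilon_S/g^2$. If $\epsilon_S\ge\rho\,\epsilon_W$,
Eqn.\,\ref{eq:NW} gives
\begin{equation}
 X<\frac{g^2B_W\,\omega}{\rho}\,\frac{N_{95}}{N_W}.
 \label{eq:limit}
\end{equation}
The luminosity and $\sigma_W$ have cancelled, so the slepton inherits the parton
distributions and normalization used by ATLAS.

To use Eqn.\,\ref{eq:main} we need $\epsilon_W$ itself, and hence $\sigma_W$.
The parton distributions of \cite{ATLAS} differ from those of \cite{Mitra}, so we
allow for a value as large as $200\fb$ at $3\tev$. This gives $\epsilon_W=0.315$
for muons and $0.346$ for electrons, with $\rho=5\epsilon_W/9$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Coupling & $(M,m)/\mathrm{TeV}$ & Efficiency & $\rho$ & Limit on $X$ & Limit on $\lp$\\
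\hline
$\lp_{211}$ & $(3,0.3)$ & $\kappa=1$ & 0.92 & $7.4\times10^{-4}$ & 0.040\\
 & & $\kappa=2$ & 0.66 & $1.0\times10^{-3}$ & 0.048\\
 & & arbitrary & 0.175 & $3.9\times10^{-3}$ & 0.11\\
\hline
$\lp_{211}$ & $(4,0.4)$ & $\kappa=1$ & 0.94 & $6.4\times10^{-3}$ & 0.18\\
 & & $\kappa=2$ & 0.68 & $8.9\times10^{-3}$ & 0.31\\
\hline
$\lp_{111}$ & $(3,0.3)$ & arbitrary & 0.192 & $5.3\times10^{-3}$ & 0.15\\
\hline
\end{tabular}
\caption{Upper limits at 95\% confidence. The rows marked ``arbitrary'' use only
Eqn.\,\ref{eq:main}, and their limits on $X$ hold for any neutralino mixing. The
other rows assume heavy squarks. The last column is for a bino, using
Eqn.\,\ref{eq:convert}.}
\label{tab:limits}
\end{table}

The limits are given in Table~\ref{tab:limits}. They compare with existing
results as follows:
\begin{itemize}
\item \underline{Smuon at $3\tev$.} The like-sign cross section is
$\sigma_WX/2g^2$. For $\sigma_W=151\fb$ our limit on it is $0.13\fb$ for
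$\kappa=1$ and $0.18\fb$ for $\kappa=2$. Both are below $0.24\fb$, which is the
strongest limit CMS obtain at \emph{any} masses \cite{CMS} and would correspond to
$\lp_{211}=0.056$ here. For $\sigma_W=200\fb$ our limits would be $0.17$ and
$0.24\fb$. The comparison should favour CMS, as they require two jets at
$\Delta R>0.4$ from the muons, which is inefficient for a boosted neutralino.

\item \underline{Smuon at $4\tev$.} This mass is beyond the CMS scan. The bound
from pion decay, $\lp_{211}<0.059\,M_{\tilde d_R}/100\gev$ \cite{ADD}, is above
one. Dijet searches just reach a sequential $\mathrm{W}'$ of this mass
\cite{dijet}, which by Eqn.\,\ref{eq:sigma} suggests a sensitivity of roughly
$0.4$--$0.5$. Our limits on $X$ are close to $X_{\max}$, and so are more sensitive
to the normalization than at $3\tev$. A 10\% smaller signal would change $0.18$ to
$0.20$, and $0.31$ to $0.44$. Eqn.\,\ref{eq:main} alone gives no limit on the
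coupling at this mass.

\item \underline{Selectron at $3\tev$.} We know of no previous limit from this
channel at such a mass. The double beta decay bound listed in \cite{ADD},
$\lp_{111}<5.2\times10^{-4}(M/100\gev)^2(m/100\gev)^{1/2}$, is $0.8$ at this
point. It improves only as the fourth root of the limit on the half-life.
\end{itemize}

\subsection{Discovery Potential}

The discovery reach follows on replacing $N_{95}$ in Eqn.\,\ref{eq:limit} by the
signal needed for a $5\sigma$ excess, and scaling $N_W$ with the luminosity. As in
\cite{DRS}, we raise the background by one standard deviation and then treat it
as known. We keep the cuts, efficiencies and collision energy unchanged.

For $3000\fb^{-1}$ the muon background is $B=90$ events. The significance
$\sqrt{2[(S+B)\ln(1+S/B)-S]}$ \cite{Cowan} exceeds five for $S=52$. A $4\tev$
smuon then gives a discovery for $\lp_{211}>0.05$ if $\kappa=1$, and for
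$\lp_{211}>0.06$ if $\kappa=2$. This is well inside the region still allowed by
Table~\ref{tab:limits}.

\section{Conclusions}

We have shown that a charge-blind search for a right-handed W boson has a
guaranteed efficiency for resonant sleptons. The bound
$\epsilon_S\ge\frac59\epsilon_W^2$ holds for any such cuts and any detector, and
its constant is within 25\% of the best possible. A stronger bound,
Eqn.\,\ref{eq:kappa}, holds when the efficiency varies by a limited factor inside
the cuts.

Applied to ATLAS data, these results exclude a $3\tev$ smuon with a $300\gev$
bino at $\lp_{211}=0.05$, the coupling for which the reach found in the
supergravity scan of \cite{DRS} was $950\gev$. They improve on the dedicated CMS
search at this point, extend the direct limits to $4\tev$, and give a limit on
$\lp_{111}$ at $3\tev$.

The inequalities are exact within the approximations stated in
Section~\ref{sec:signal}. The improvement on CMS also relies on the approximate
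acceptances of Section~\ref{sub:acc} and on the assumption $\kappa\le2$, which we
have not tested with a detector simulation. Our limits are for two mass points,
and we make no claim for lighter sleptons or heavier neutralinos. The boosted
selections of the full Run~2 searches \cite{Run2} also ignore lepton charges, so
the same inequalities apply to each of their bins. We have not evaluated the
resulting limits, which we would expect to be stronger.

\end{document}
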